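\documentclass[reqno,11pt]{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumerate}

\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\renewcommand{\L}{\Lambda}
\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\K}{\mathbb{K}}
\newcommand{\e}{{\rm e}}
\newcommand{\eps}{\varepsilon}
\newcommand{\bM}{\boldsymbol{M}}
\newcommand{\blambda}{\boldsymbol{\lambda}}
\newcommand{\Hyp}{\mathsf{H}}
\newcommand{\Psf}{\mathsf{P}}
\newcommand{\Qsf}{\mathsf{Q}}
\newcommand{\Esf}{\mathsf{E}}
\newcommand{\ssup}[1]{{\scriptscriptstyle{({#1})}}}

\begin{document}

\title[A short proof for the spatial cycle HYL model]
{A short proof of the large deviation principle for the spatial cycle Huang-Yang-Luttinger model}
\author{Claude}
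\date{Autonomous unpublished manuscript}


\begin{abstract}
We give an elementary proof of the large deviation principle and the pressure formula of Adams and Dickson for the spatial cycle HYL model, in every dimension and for every diverging cut-off. The upper bound comes from one generating function and a geometric series. The lower bound comes from Stirling's formula, applied to a single term of the partition function.
\end{abstract}

\maketitle

\section{Introduction}

Huang, Yang and Luttinger \cite{HYL57} approximated the hard-sphere interaction between bosons by a mean field repulsion minus a counter term, which rewards particles for sharing a momentum state. The resulting HYL model is one of the few in which the effect of an interaction on Bose-Einstein condensation can be computed. Its pressure was derived by large deviation methods in \cite{BLP,BDLP}.

Adams and Dickson \cite{AD21} transferred this interaction from momentum states to Feynman cycles. Suppose that a box $\L\subset\R^d$ carries $|\L|\blambda_k$ cycles of length $k$ for each $k\in\N$. Their spatial cycle HYL model has the Hamiltonian
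\begin{equation}\label{Def-H}
\Hyp_\L=|\L|\Big(-(\mu-\alpha)\sum_{k\in\N}k\blambda_k+\frac a2\Big(\sum_{k\in\N}k\blambda_k\Big)^2-\frac b2\sum_{k\ge m_\L}k^2\blambda_k^2\Big).
\end{equation}
The constants $a>b>0$ are the interaction strengths, while $\mu\in\R$ and $\alpha<0$ are the chemical potentials of the model and of the ideal reference gas. The integer cut-off $m_\L$ diverges with the volume. We call a cycle \emph{long} if its length is at least $m_\L$, and \emph{short} otherwise. The main theorem of \cite{AD21} is a joint large deviation principle for the densities of particles in short and in long cycles, together with a variational formula for the pressure. We restate it as Theorem~\ref{THM1} and prove it directly from the definition of the model, without appeal to any theorem of large deviation theory.

To our knowledge, the only previous proof of the full theorem is the original one (we refer to Section~3.1 of the arXiv version of \cite{AD21}). Its upper bound combines Baldi's lemma with Varadhan's lemma. Its lower bound splits the density into four components, chosen according to the target point and to a minimiser of the rate function. Each component is then estimated under the reference measure, the short cycles by a G\"artner-Ellis argument below the critical density and by a separate construction above it. A second use of Varadhan's lemma and a contraction complete the proof. Two later papers are closely related. In \cite{AD22} the counter term acts on all cycle lengths, which gives a different pressure. Dickson and Vogel \cite{DV} use sharp heavy-tail estimates to obtain much finer information about \eqref{Def-H}, including the limiting loop process. They assume that $d\ge3$ and that the cut-off lies strictly between the fluctuation scale of the particle number and the volume.

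Our proof rests on two observations. First, the pair of densities lives on a lattice of mesh $1/|\L|$. It is therefore enough to bound the weight of each lattice point, since summing these bounds costs only a polynomial factor. Second, one configuration suffices for the lower bound. Its short cycles are those of an ideal gas restricted to lengths at most $R$, whose chemical potential is allowed to be \emph{positive}. Such a gas attains every positive density, so the critical density plays no part in the argument.

The ingredients have precedents. From \cite{AD21}, which builds on \cite{BLP}, we keep the bound of the counter term by the square of the long cycle density, and the idea of placing that density on one cycle. Comparing a sum with its largest term is the classical method of types \cite[Section~2.1]{DZ}, and the entropy which it produces here is the usual one for cycle counts, see \cite{BCMP05,AD22}. Truncating before tilting is familiar from the proof of Cram\'er's theorem \cite[Section~2.2]{DZ}. Equation \eqref{saddle} below is a saddle point equation of the kind used for permutations without long cycles in \cite{BSZ}.

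Sections~\ref{sec-setup} and~\ref{sec-notation} complete the definition of the model and fix the notation. The theorem is stated in Section~\ref{sec-results} and proved in Section~\ref{sec-proofs}. Appendix~\ref{app-A}, which is not needed for the theorem, carries the proof over to Dirichlet boundary conditions.

\subsection{Probability weights}\label{sec-setup}
Fix $d\ge1$ and an inverse temperature $\beta>0$, and write $V=|\L|$. A \emph{configuration} is a finitely supported sequence $n=(n_k)_{k\in\N}$ of non-negative integers. Here $n_k$ counts the cycles of length $k$, so that $\blambda_k=n_k/V$. Put
\[
q_k=\frac{1}{(4\pi\beta)^{d/2}k^{1+d/2}},\qquad
w_\L(n)=\prod_{k\in\N}\frac{(Vq_k)^{n_k}}{n_k!}.
\]
The ideal Bose gas has pressure and free energy
\begin{equation}\label{ideal}
p_0(\beta,s)=\frac1\beta\sum_{k\in\N}q_k\e^{\beta sk},\qquad
f_0(\beta,x)=\sup_{s\le0}\{sx-p_0(\beta,s)\},\quad x\ge0.
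\end{equation}
The series is finite exactly when $s\le0$, so the supremum may equally be taken over $s\in\R$.

Under the reference measure $\Qsf_\L$, the $n_k$ are independent Poisson variables with means $Vq_k\e^{\beta\alpha k}$, that is,
\begin{equation}\label{Def-Q}
\Qsf_\L(n)=\e^{-\beta Vp_0(\beta,\alpha)}\,w_\L(n)\,\e^{\beta\alpha\sum_kkn_k}.
\end{equation}
This is the law of the cycle counts in a Poisson process of Brownian loops \cite{ACK,AD21}. The loops themselves are not needed, since \eqref{Def-H} sees only the counts. With $\Esf$ denoting expectation under $\Qsf_\L$, the Gibbs measure and the partition function of the model are
\begin{equation}\label{Def-Z}
\Psf_\L(n)=\frac{\e^{-\beta\Hyp_\L(n)}\,\Qsf_\L(n)}{\Esf[\e^{-\beta\Hyp_\L}]},\qquad
Z_\L=\e^{\beta Vp_0(\beta,\alpha)}\,\Esf\big[\e^{-\beta\Hyp_\L}\big].
\end{equation}

\subsection{Notations}\label{sec-notation}
Limits $\L\uparrow\R^d$ are taken along a sequence of boxes with $V\to\infty$. We write $\R_+=[0,\infty)$ and set $\inf\varnothing=+\infty$. Open and closed sets are understood relative to $\R_+^2$. A function $I\colon\R_+^2\to[0,\infty]$ is a \emph{good rate function} if its sublevel sets are compact. Probability measures $\nu_\L$ on $\R_+^2$ satisfy the \emph{large deviation principle} with rate $\beta V$ and rate function $I$ if
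\[
\limsup_{\L\uparrow\R^d}\frac1{\beta V}\log\nu_\L(C)\le-\inf_CI
\quad\text{and}\quad
\liminf_{\L\uparrow\R^d}\frac1{\beta V}\log\nu_\L(O)\ge-\inf_OI
\]
for all closed sets $C$ and all open sets $O$.

\section{Results}\label{sec-results}

The densities of particles in short and in long cycles form the pair
\[
\bM_\L(n)=\Big(\frac1V\sum_{k<m_\L}kn_k,\ \frac1V\sum_{k\ge m_\L}kn_k\Big)\in\R_+^2.
\]
For $\kappa\in[0,\infty]$ let $\K(\kappa)=\R_+\times(\{0\}\cup[\kappa,\infty))$. In particular, $\K(0)=\R_+^2$ and $\K(\infty)=\R_+\times\{0\}$. The following is \cite[Theorem~2.2]{AD21}.

\begin{theorem}[\textbf{Large deviation principle and pressure}]\label{THM1}
Fix $d\ge1$, $\beta>0$, $\alpha<0$, $\mu\in\R$ and $a>b>0$. Suppose that $m_\L\to\infty$ and $m_\L/|\L|\to\kappa\in[0,\infty]$. Then the pressure
\[
p^{\ssup{\kappa}}(\beta,\alpha,\mu):=\lim_{\L\uparrow\R^d}\frac1{\beta|\L|}\log Z_\L
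\]
exists, is finite, and is given by
\begin{equation}\label{pressure}
p^{\ssup{\kappa}}(\beta,\alpha,\mu)=\sup_{(x,y)\in\K(\kappa)}\Big\{\mu(x+y)-\frac a2(x+y)^2+\frac b2y^2-f_0(\beta,x)\Big\}.
\end{equation}
Moreover, the laws $\Psf_\L\circ\bM_\L^{-1}$ obey the large deviation principle on $\R_+^2$ with rate $\beta|\L|$. The rate function is good. It equals
\[
I^{\ssup{\kappa}}(x,y)=f_0(\beta,x)-\mu(x+y)+\frac a2(x+y)^2-\frac b2y^2+p^{\ssup{\kappa}}(\beta,\alpha,\mu)
\]
on $\K(\kappa)$, and $+\infty$ outside $\K(\kappa)$.
\end{theorem}

\begin{remark}\leavevmode
\begin{enumerate}[(a)]
\item The proof uses only three properties of the weights: $q_k>0$, $\sum_kq_k<\infty$ and $\log q_k=o(k)$. The theorem therefore holds for all such weights, with $p_0$ and $f_0$ defined by \eqref{ideal}. The values $\alpha=0$ and $b=0$ need no change either.
\item The regimes $\kappa=0$, $\kappa\in(0,\infty)$ and $\kappa=\infty$ are treated together, and $m_\L$ may diverge arbitrarily slowly.\hfill$\diamond$
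\end{enumerate}
\end{remark}

\section{Proofs}\label{sec-proofs}

We drop $\beta$ from the arguments of $p_0$ and $f_0$, and set
\[
U(x,y)=\mu(x+y)-\frac a2(x+y)^2+\frac b2y^2,\qquad F(x,y)=f_0(x)-U(x,y).
\]
We also write $\eps_j=\beta^{-1}\sum_{k\ge j}q_k$, which tends to $0$ as $j\to\infty$.

Being a supremum of non-increasing affine functions, $f_0$ is non-increasing and lower semi-continuous, and $-p_0(0)\le f_0(x)\le f_0(0)=0$. Since $y\le x+y$ and $a>b$, there is a constant $c$ such that
\begin{equation}\label{coercive}
F(x,y)\ge\frac{a-b}2(x+y)^2-\mu(x+y)-p_0(0)\ge x+y-c\qquad\text{on }\R_+^2.
\end{equation}
Hence $F$ has compact sublevel sets.

By \eqref{Def-H}, \eqref{Def-Q} and \eqref{Def-Z}, the parameter $\alpha$ cancels from the model. We have $Z_\L=\sum_nW_\L(n)$ and $\Psf_\L(n)=W_\L(n)/Z_\L$, where, with $D=\sum_kk\blambda_k$,
\[
W_\L(n)=w_\L(n)\exp\Big(\beta V\Big(\mu D-\frac a2D^2+\frac b2\sum_{k\ge m_\L}(k\blambda_k)^2\Big)\Big).
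\]
For non-negative numbers, the sum of the squares is at most the square of the sum. Thus
\begin{equation}\label{energy}
W_\L(n)\le w_\L(n)\,\e^{\beta VU(\bM_\L(n))},
\end{equation}
\emph{with equality if $n$ has at most one long cycle}. For $A\subset\R_+^2$ define
\[
Z_\L[A]=\sum_{n\colon\bM_\L(n)\in A}W_\L(n).
\]
We bound $Z_\L[A]$ from above in Section~\ref{sec-upper} and from below in Section~\ref{sec-lower}, and normalise in Section~\ref{sec-end}.

\subsection{Large deviation upper bound}\label{sec-upper}

\begin{lemma}\label{L-upper}
If $C\subset\R_+^2$ is closed, then
\[
\limsup_{\L\uparrow\R^d}\frac1{\beta V}\log Z_\L[C]\le-\inf_{C\cap\K(\kappa)}F.
\]
\end{lemma}

\begin{proof}
\textbf{Step 1: One point.} Let $(x,y)\in\R_+^2$ and $s\le0$. Summing the exponential series in each $n_k$ gives
\begin{align*}
\e^{\beta Vsx}\sum_{n\colon\bM_\L(n)=(x,y)}w_\L(n)
&\le\sum_nw_\L(n)\prod_{k<m_\L}\e^{\beta skn_k}\\
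&=\exp\Big(V\sum_{k<m_\L}q_k\e^{\beta sk}+V\sum_{k\ge m_\L}q_k\Big)
\le\e^{\beta V(p_0(s)+\eps_{m_\L})}.
\end{align*}
We optimise over $s\le0$ and use \eqref{energy} to obtain
\begin{equation}\label{point}
Z_\L[\{(x,y)\}]\le\e^{\beta V(\eps_{m_\L}-F(x,y))}.
\end{equation}

\noindent\textbf{Step 2: Summation.} The range $S_\L$ of $\bM_\L$ lies in $V^{-1}\N_0^2$ and contains no point with $0<y<m_\L/V$. Fix a real number $r<\inf_{C\cap\K(\kappa)}F$. The set $C\cap\{F\le r\}$ is compact and disjoint from $\K(\kappa)$. It is therefore either empty or contained in $\R_+\times(0,\kappa']$ for some $\kappa'<\kappa$. Since $m_\L/V\to\kappa$, it is disjoint from $S_\L$ for all large $\L$.

For such $\L$, with $V\ge1$, every $(x,y)\in C\cap S_\L$ satisfies $F(x,y)>r$, and so by \eqref{coercive}
\[
VF(x,y)=(V-1)F(x,y)+F(x,y)\ge(V-1)r+x+y-c.
\]
Summing \eqref{point} over $C\cap S_\L$ yields
\[
Z_\L[C]\le\e^{\beta V\eps_{m_\L}-\beta(V-1)r+\beta c}\,\Big(\sum_{j\ge0}\e^{-\beta j/V}\Big)^2.
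\]
The geometric series is at most $1+V/\beta$, and $\eps_{m_\L}\to0$. The upper limit in the lemma is thus at most $-r$. Now let $r\uparrow\inf_{C\cap\K(\kappa)}F$.
\end{proof}

\subsection{Large deviation lower bound}\label{sec-lower}

\begin{lemma}\label{L-lower}
If $O\subset\R_+^2$ is open and $(x,y)\in O\cap\K(\kappa)$, then
\[
\liminf_{\L\uparrow\R^d}\frac1{\beta V}\log Z_\L[O]\ge-F(x,y).
\]
\end{lemma}

\begin{proof}
We may assume that $x>0$. Indeed, if $x=0$, then $(x',y)\in O\cap\K(\kappa)$ for small $x'>0$, and $-F(x',y)\ge U(x',y)-f_0(0)\to-F(0,y)$ as $x'\downarrow0$.

\smallskip
\noindent\textbf{Step 1: One configuration.} Fix $R\in\N$, and let $s\in\R$ solve
\begin{equation}\label{saddle}
\sum_{k\le R}k\xi_k=x,\qquad\text{where }\xi_k=q_k\e^{\beta sk}.
\end{equation}
There is a solution because this finite sum increases continuously from $0$ to $\infty$ as $s$ runs through $\R$. Once $m_\L>R$, let $n^\L$ be the configuration consisting of
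\begin{itemize}
\item $\lfloor V\xi_k\rfloor$ cycles of length $k$, for each $k\le R$, and
\item if $y>0$, one further cycle, of length $\ell_\L=\max\{m_\L,\lceil yV\rceil\}$.
\end{itemize}
If $y>0$, then $y\ge\kappa$, and so $\ell_\L/V\to y$. Hence $\bM_\L(n^\L)\to(x,y)$, whether or not $y=0$. As $O$ is open, $Z_\L[O]\ge W_\L(n^\L)$ for all large $\L$.

For $k\le R$, Stirling's formula $\log j!=j\log j-j+o(j)$ gives
\[
\frac1V\log\frac{(Vq_k)^{\lfloor V\xi_k\rfloor}}{\lfloor V\xi_k\rfloor!}\longrightarrow\xi_k\Big(1+\log\frac{q_k}{\xi_k}\Big)=\xi_k-\beta sk\xi_k.
\]
The long cycle, if present, contributes the factor $Vq_{\ell_\L}=\e^{o(V)}$ to $w_\L(n^\L)$. Moreover, \eqref{energy} is an equality for $n^\L$. Using \eqref{saddle} and the continuity of $U$, we conclude that
\begin{equation}\label{lowerR}
\liminf_{\L\uparrow\R^d}\frac1{\beta V}\log Z_\L[O]\ge\lim_{\L\uparrow\R^d}\frac1{\beta V}\log W_\L(n^\L)=U(x,y)+\frac1\beta\sum_{k\le R}\xi_k-sx.
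\end{equation}

\noindent\textbf{Step 2: Removing the truncation.} Write $s=t+u$ with $t=\min\{s,0\}$ and $u=\max\{s,0\}$. Since $\xi_k\ge q_k\e^{\beta tk}$ and $t\le0$,
\[
\frac1\beta\sum_{k\le R}\xi_k-sx\ge p_0(t)-\eps_R-tx-ux\ge-f_0(x)-\eps_R-ux.
\]
The right-hand side of \eqref{lowerR} is therefore at least $-F(x,y)-\eps_R-ux$. Keeping only the term $k=R$ in \eqref{saddle} shows that
\[
s\le\frac1{\beta R}\log\frac{x}{Rq_R},
\]
and this bound tends to $0$ as $R\to\infty$. So $u\to0$ as well as $\eps_R\to0$, and the lemma follows.
\end{proof}

\subsection{Proof of Theorem~\ref{THM1}}\label{sec-end}
Lemmas~\ref{L-upper} and~\ref{L-lower} with $C=O=\R_+^2$ show that $(\beta V)^{-1}\log Z_\L\to-\inf_{\K(\kappa)}F$. This is \eqref{pressure}, and the limit is finite because $-c\le\inf_{\K(\kappa)}F\le F(0,0)=0$.

Since $\Psf_\L(\bM_\L\in A)=Z_\L[A]/Z_\L$, the same two lemmas give the large deviation upper and lower bounds. The rate function is $F-\inf_{\K(\kappa)}F$ on $\K(\kappa)$ and $+\infty$ elsewhere, which is $I^{\ssup{\kappa}}$. It is good because $\K(\kappa)$ is closed and $F$ has compact sublevel sets.\qed

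\appendix

\section{Dirichlet boundary conditions}\label{app-A}

Let $\L$ be a cube of side $L\to\infty$, and let $\Delta_\L$ be its Dirichlet Laplacian. Confining the Brownian loops to $\L$, with no restriction on their lengths, replaces $q_k$ by
\[
q_{k,\L}=\frac1{kV}\operatorname{Tr}\e^{k\beta\Delta_\L}=\frac1k\Big(\frac1L\sum_{j\ge1}\e^{-k\beta\pi^2j^2/L^2}\Big)^d.
\]
We make this replacement in $w_\L$ and in the normalising factors of \eqref{Def-Q} and \eqref{Def-Z}.

\begin{prop}
Theorem~\ref{THM1} holds for the Dirichlet model, with the same pressure and the same rate function.
\end{prop}

\begin{proof}
By comparison with a Gaussian integral, the expression in brackets lies between $(4\pi\beta k)^{-1/2}-1/L$ and $(4\pi\beta k)^{-1/2}$. Hence $q_{k,\L}\le q_k$, and $q_{k,\L}\to q_k$ for each fixed $k$. The first fact shows that no weight $W_\L(n)$ increases, so Lemma~\ref{L-upper} remains true.

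For Lemma~\ref{L-lower} it is enough to check that $w_\L(n^\L)$ changes only by a factor $\e^{o(V)}$. For the cycles of length $k\le R$ this follows from $q_{k,\L}\to q_k$. For the long cycle, the term $j=1$ gives
\[
\ell_\L^{-1}\e^{-d\beta\pi^2\ell_\L/L^2}\le Vq_{\ell_\L,\L}\le Vq_{\ell_\L}.
\]
Both bounds are $\e^{o(V)}$, since $\ell_\L=O(V)$ and $L\to\infty$. Section~\ref{sec-end} now applies unchanged.
\end{proof}

\end{document}
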